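# Class capacity of hybrid image classifiers based on quantum Ising dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid classifiers use a neural network to write an image into the local fields of a spin chain, and read the label from the evolved state. For the transverse-field Ising protocol of Zhou, Sarkar, Bose and Bayat, numerical evidence suggests that $N$ qubits serve about $2^N$ classes. We show that the same quantum module supports far more, and we prove matching limits. With $M$ measurement shots, its capacity is $(1+o(1))N\min\{M,\log_2(NM)\}$ bits, except in a window $M=\Theta(\log N)$ where we determine it within a factor of two. For fixed $M$, the Holevo limit of $M$ bits per qubit is approached with a time and field strength independent of $N$. No non-interacting module exceeds $\log_2(M+1)$ bits per qubit. We also find the capacity at the protocol's original evolution time with its original Pauli measurements. Finally, its fidelity comparator can separate $N_c$ classes with $(\frac12+o(1))\ln N_c/\ln\ln N_c$ qubits, and no fewer.

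## I. Introduction

Quantum machine learning is a leading candidate application for near-term quantum devices [1,2]. Qubits, coherence time and measurement shots are all scarce on such devices. Hybrid schemes therefore compress the data classically and train the embedding so that different classes give distinguishable quantum states [3,4].

Zhou, Sarkar, Bose and Bayat [5] realized this idea with an analog simulator. A neural network maps an image to the $N$ static fields of an Ising chain, and a comparator trains it so that different classes evolve into nearly orthogonal states. They propose $2^N\ge N_c$ as the condition for classifying $N_c$ classes accurately, and support it with simulations of up to ten classes. Whether a chain with only $N$ adjustable numbers can keep up with its Hilbert space at large $N$ was left open.

Several works address related questions. Classification error has been bounded by trace distances between class states, for single-shot classifiers [6] and for multiclass neural embeddings [7]. Those bounds take the states as given. Non-orthogonal label states can outnumber the dimension [8,9], as in quantum fingerprinting [10], but these constructions use gate-based state preparation. Hu *et al.* [11] defined a finite-shot capacity for function approximation and observed that correlations tend to increase it. Static spin chains can transfer excitations through local potentials [12,13] and spread them through engineered couplings [14]. To our knowledge, the number of classes that a field-programmed chain supports has not been determined.

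In this paper, we determine this number to leading order in the exponent. For the lower bounds, we show that static fields can entangle many interleaved groups of distant sites at once, so that the grouping itself stores the label. For the upper bounds, we give a counting argument valid for all fields and all times. The results are analytical and concern the noiseless quantum module. We report no simulations or benchmark accuracies.

Section II constructs the states. Section III defines the capacity and develops the bounds. Section IV presents the dependence on shots, time and qubits. Section V quantifies the role of the interaction, and Section VI concludes.

## II. Programmable non-equilibrium dynamics

The quantum module of Ref. [5] prepares

$$|\Psi(\mathbf h)\rangle=e^{-iH(\mathbf h)t}|0\cdots0\rangle,\qquad H(\mathbf h)=J\sum_{j=1}^{N-1}\sigma^x_j\sigma^x_{j+1}+\sum_{j=1}^Nh_j\sigma^z_j, \tag{1}$$

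with fixed $J>0$. We write $F=|\langle\Psi|\Psi'\rangle|^2$ for the fidelity.

Call a state *programmable* if, for every tolerance and every sufficiently large $t$, some $\mathbf h$ brings $|\Psi(\mathbf h)\rangle$ within that tolerance of it, up to a phase. Limits of programmable states are programmable. Finitely many such states can be approximated at one common time, as the protocol requires.

### A. Independent control of the mode phases

Introduce Jordan–Wigner fermions [15] $c_j=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^-_j$, where $\sigma^-=|0\rangle\langle1|$. Write $c^\dagger(\psi)=\sum_j\psi_jc_j^\dagger$ and $X_S=\prod_{j\in S}\sigma^x_j$, and let $e_j$ be the unit vector at site $j$.

Let $T(\mathbf b)$ be the tridiagonal matrix with diagonal $\mathbf b\in\mathbb R^N$ and off-diagonal entries $J$. Its eigenvalue equation determines a vector from either end component. Hence its eigenvalues are simple, and its eigenvectors do not vanish at the ends.

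**Lemma 1.** *Let $v_1,\dots,v_N$ be a limit of real orthonormal eigenbases of matrices $T(\mathbf b)$, and let $U=\sum_ke^{i\theta_k}v_kv_k^{\mathsf T}$ with arbitrary angles $\theta_k$. For every set of sites $S$, the state*

$$X_S\prod_{j\in S}c^\dagger(Ue_j)\,|0\cdots0\rangle \tag{2}$$

*is programmable. This remains true if a zero-field site is attached at each end, and those two sites stay in $|0\rangle$.*

*Proof.* Set $h_j=\pm(\Lambda-b_j/2)$, with the minus sign on $S$. Up to a constant,

$$X_SHX_S=\Lambda\sum_j\sigma_j^z+\sum_{jk}T_{jk}c_j^\dagger c_k+J\sum_j(\sigma_j^-\sigma_{j+1}^-+\text{h.c.}).$$

In the frame rotating with the first term, the last term oscillates at frequency $4\Lambda$. A bond to an attached site oscillates at frequency $2\Lambda$. Integration by parts in Duhamel's formula shows that these terms contribute $O(1/\Lambda)$ at fixed $t$ and $\mathbf b$. The first term gives only a phase at fixed particle number. Thus $\Lambda\to\infty$ produces Eq. (2) with $U=e^{-itT(\mathbf b)}$.

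The eigenvalues $\lambda_k(\mathbf b)$ are analytic on $\mathbb R^N$, and $\partial\lambda_k/\partial b_j$ is the squared $j$th component of the $k$th eigenvector. This Jacobian approaches a permutation matrix for widely spaced $b_j$. By analyticity, it is invertible on a dense set.

Fix $\mathbf b$ in that set. For every large $t$, the inverse function theorem gives $\mathbf b'=\mathbf b+O(1/t)$ with $e^{-it\lambda_k(\mathbf b')}=e^{i\theta_k}$ for all $k$. The eigenvectors of $T(\mathbf b')$ tend to those of $T(\mathbf b)$. This proves the claim on the dense set, and taking limits proves it in general. ∎

### B. Entangling interleaved groups of sites

Divide the chain into $\ell\ge2$ segments of $m$ sites, separated by single barrier sites. This requires $N\ge\ell(m+1)-1$. Let $S$ be the first segment. A *grouping* partitions the segment sites into $m$ groups, each containing one site of every segment. We label a group by its site $g\in S$. There are $(m!)^{\ell-1}$ groupings.

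**Lemma 2.** *For every grouping, and all complex unit vectors $\psi_g$ supported on the respective groups, the state $X_S\prod_{g\in S}c^\dagger(\psi_g)|0\cdots0\rangle$ is programmable.*

*Proof.* By Lemma 1, it suffices to find a limiting eigenbasis and angles such that $Ue_g=\psi_g$ for all $g$.

**Step 1: The target basis.** Consider one group, number its sites $1,\dots,\ell$, and drop the index $g$. On real vectors define the quadratic form

$$Q(x)=|x\cdot\psi|^2-(x\cdot e_1)^2.$$

Starting from $u_1=e_1$, perform for $i=2,\dots,\ell$ the rotations

$$v_{i-1}=\cos\varphi_i\,u_{i-1}+\sin\varphi_i\,e_i,\qquad u_i=-\sin\varphi_i\,u_{i-1}+\cos\varphi_i\,e_i, \tag{3}$$

and put $v_\ell=u_\ell$.

Suppose inductively that $Q(u_{i-1})=\sum_{k<i}|\psi_k|^2-1\le0$. Since $Q(e_i)=|\psi_i|^2\ge0$, some $\varphi_i$ gives $Q(v_{i-1})=0$. Invariance of the trace then gives $Q(u_i)=\sum_{k\le i}|\psi_k|^2-1$. In particular $Q(v_\ell)=0$.

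Thus $|v_k\cdot\psi|=|v_k\cdot e_1|$ for every $k$, and suitable angles $\theta_k$ give $Ue_1=\psi$. It remains to realize the bases (3) for all groups simultaneously. Since limits are allowed, we may assume that every $\sin2\varphi_i\ne0$.

**Step 2: Tuning one segment.** Let $\Delta\gg J$, and assign to the sites of a segment target energies $\nu_j$ that are at least $\Delta/2$ apart. We use the standard fixed-point argument for inverse eigenvalue problems [16].

On the cube $|b_j-\nu_j|\le2J$, label the eigenvalues in the same order as the $b_j$. Weyl's inequality gives $|\lambda_j-b_j|\le2J$. Hence $\mathbf b\mapsto\boldsymbol\nu+\mathbf b-\boldsymbol\lambda(\mathbf b)$ maps the cube continuously into itself. Brouwer's theorem gives a point with $\boldsymbol\lambda(\mathbf b)=\boldsymbol\nu$.

The unit eigenvector $x$ at $\nu_j$ satisfies $\|(\operatorname{diag}\mathbf b-\nu_j)x\|\le2J$, so it equals $e_j+O(J/\Delta)$ up to sign. The Jacobian of $\boldsymbol\lambda$ is therefore diagonally dominant and invertible. For any real $d_j$ and small $\eta$, we obtain a smooth family of segment matrices $T_R(\eta)$ with eigenvalues $\nu_j+\eta d_j$.

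**Step 3: Attaching a segment.** Let $T_L$ describe the chain built so far, with one designated *active* eigenvector for each group. Tune the new segment so that each of its sites has, as target energy, the active eigenvalue of its group. Join the two parts through a barrier site of potential $J^2/\eta$, with $\eta>0$.

By Cauchy interlacing, all eigenvalues except the largest stay bounded as $\eta\to0$. Consider one of them, $\lambda$. Its eigenvector has barrier component $O(\eta)$, and the remaining part $y$ satisfies

$$\big(T_L\oplus T_R(\eta)-\lambda\big)y=\frac{\eta}{1-\eta\lambda/J^2}\,(z\cdot y)\,z, \tag{4}$$

where $z$ is the sum of the two site vectors next to the barrier. Along a subsequence, these eigenvectors converge to an orthonormal eigenbasis of $T_L\oplus T_R(0)$. The inactive eigenvectors of $T_L$ are nondegenerate there, so they are recovered unchanged. The top eigenvector converges to the barrier site.

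Each active eigenvalue $\nu$ is doubly degenerate. Let $u$ be its left eigenvector, and let $v$ be the right eigenvector with eigenvalue $\nu+\eta d$. The limiting end amplitudes $\kappa_1=z\cdot u$ and $\kappa_2=z\cdot v$ are nonzero. Project Eq. (4) on $u$ and on $v$, eliminate $\nu-\lambda$, and divide by $\eta$. For a limit $y=pu+qv$ this gives

$$d\,pq=(\kappa_1p+\kappa_2q)(\kappa_2p-\kappa_1q).$$

With $(p,q)=(\cos\varphi,\sin\varphi)$, it becomes

$$(d+\kappa_1^2-\kappa_2^2)\sin2\varphi=2\kappa_1\kappa_2\cos2\varphi. \tag{5}$$

This fixes $\varphi$ modulo $\pi/2$, and a suitable $d$ gives any angle with $\sin2\varphi\neq0$. Each group has its own $d$, so all $m$ rotations are chosen independently. We declare the vector corresponding to $u_i$ in Eq. (3) to be the new active one.

**Step 4: Iteration.** Start with energies $g\Delta$ in the first segment. Attach the other segments in turn, taking each $\eta$ small enough that the active eigenvalue of group $g$ stays within $J$ of $g\Delta$. Step 2 then applies at every stage. Any leftover sites are appended one at a time with potentials tending to infinity. For sufficiently small barrier parameters, the resulting eigenvectors are within $O(\ell J/\Delta)$ of the targets. Letting $\Delta\to\infty$ completes the proof. ∎

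### C. Splitting the chain at a zero field

The Hamiltonian conserves $\prod_j\sigma_j^z$. All states (1) therefore lie in the even-parity sector, which has dimension $2^{N-1}$.

Take two even strings, one on sites $1,\dots,j$ and one on sites $j,\dots,N$. Join them by adding their bits at site $j$ modulo 2. This is a bijection onto the even strings of the whole chain. If $h_j=0$, it identifies $H$ with $H_{\rm left}\otimes I+I\otimes H_{\rm right}$.

Zero fields thus split the evolved state into an exact tensor product of shorter chains that share their end sites. The identification preserves the computational basis and all parity-even observables on interior sites.

## III. Classification with a finite number of shots

### A. Definition of the capacity

Fix a target accuracy $a\in(0,1)$. Let $K(N,M)$ be the largest number of equiprobable field vectors that some measurement on $M$ copies of $|\Psi(\mathbf h)\rangle$ identifies with probability at least $a$. All the vectors use one common time. We write $K_{t,W}(N,M)$ when $t$ is prescribed and $|h_j|\le W$. Swap tests against stored states and shadow tomography are both special cases of such measurements.

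This number limits every encoder. On a balanced dataset, replacing each image's fields by the best-performing fields of its class cannot lower the accuracy. Accuracy $a$ therefore requires $N_c\le K$.

Conversely, suppose that each of $N_c$ field vectors is identified with error at most $\delta$. An encoder that selects the correct vector with probability $a_0$ then has test accuracy at least $(1-\delta)a_0$.

### B. Choosing the class states

We use the standard random-coding argument with the square-root measurement [17]. Besides $F$, we need the overlap of computational-basis distributions, $B=\sum_s|\langle s|\Psi\rangle\langle s|\Psi'\rangle|$. It satisfies $F\le B^2$.

**Lemma 3.** *Suppose two independent states from an ensemble satisfy $\mathbb E F^M\le p$. Let $0<\delta<1$ and $N_c\le\delta/(4p)$. Then the ensemble contains $N_c$ states with $\sum_{\beta\ne\alpha}F_{\alpha\beta}^M<\delta$ for every $\alpha$. A measurement on $M$ copies identifies each with error below $\delta$. If instead $\mathbb EB^M\le p$, this error is achieved with $\sigma^z$ measurements alone.*

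*Proof.* Draw $2N_c$ states and put $r_\alpha=\sum_{\beta\neq\alpha}F^M_{\alpha\beta}$. For some draw, the average of $r_\alpha$ is below $\delta/2$. Keep $N_c$ states with $r_\alpha<\delta$.

Let $G$ be the Gram matrix of their $M$th tensor powers. The square-root measurement succeeds with probability $(\sqrt G)_{\alpha\alpha}^2$. The inequality $\sqrt x\ge(3x-x^2)/2$ for $x\ge0$ gives $(\sqrt G)_{\alpha\alpha}\ge1-r_\alpha/2$, so the error is at most $r_\alpha$.

For $\sigma^z$ measurements, maximum-likelihood decoding has error at most $\sum_{\beta\ne\alpha}B^M_{\alpha\beta}$, and the same selection applies. ∎

These strict inequalities survive small changes of the states. Programmable states can therefore be replaced by actual states (1). We apply the lemma to two ensembles from Lemma 2.

**Pair ensemble.** Take $\ell=2$ and $\psi_g=(e_g+e_{\pi(g)})/\sqrt2$, where $\pi$ is a uniformly random matching of the two segments. Apart from the fixed flips $X_S$, the state is spread evenly over the $2^m$ strings with one particle per pair.

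If two matchings together form $c$ cycles, they share $2^c$ such strings, so $B=2^{c-m}$. The cycle count of a uniform permutation obeys $\mathbb E x^c=\binom{m+x-1}{m}$. Hence

$$\mathbb EB^M=2^{-Mm}\binom{m+2^M-1}{m},\qquad \mathbb EF^M\le4^{-Mm}\binom{m+4^M-1}{m}. \tag{6}$$

**Group ensemble.** Choose the grouping uniformly. For each segment site $j\notin S$, draw $w_j$ independently and uniformly from the complex annulus $1/(16\ell)\le|w_j|^2\le1/(4\ell)$. Within a group, $\sum_j|w_j|^2<1/4$. So there is a unit vector $\psi_g$ with $\psi_g(j)\overline{\psi_g(g)}=w_j$ on that group.

Let $P=\sum_g\psi_g\psi_g^\dagger$. The entry $P_{jg}$ equals $w_j$ if $j$ belongs to group $g$, and vanishes otherwise. The overlap of two Slater determinants is $\det(\psi_g^\dagger\psi'_{g'})$. Applying $x\le e^{x-1}$ to the squared singular values of this matrix gives

$$F\le e^{\operatorname{Tr}PP'-m}=e^{-\|P-P'\|_2^2/2}\le\exp\Big(-\sum_{j\notin S}\sum_{g\in S}|P_{jg}-P'_{jg}|^2\Big),$$

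where $\|\cdot\|_2$ is the Frobenius norm.

Raise this to the power $M$ and average over the amplitudes. A site with different group labels in the two states contributes a factor of at most $e^{-M/(8\ell)}$. A site with equal labels contributes $\mathbb Ee^{-M|w-w'|^2}\le6\ell/M$, since the Gaussian integral is $\pi/M$ and the annulus has area $3\pi/(16\ell)$.

In each segment, bound the sum over permutations by the sum over all maps. The average for that segment is then at most $(6\ell/M+me^{-M/(8\ell)})^m/m!$. Using $m!\ge(m/e)^m$, we obtain

$$\mathbb EF^M\le\Big(\frac{20\,\ell}{mM}\Big)^{m(\ell-1)}\qquad\text{if } M\ge8\ell\ln(NM). \tag{7}$$

### C. Limits on every encoder and measurement

If all $M$-copy states lie in a subspace of dimension $D$, the accuracy is at most $D/N_c$ [18]. Consequently,

$$K(N,M)\le2^{M(N-1)}/a. \tag{8}$$

For many shots, a stronger bound follows from the Hamiltonian being static. Define

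$$\gamma_{2j-1}=\sigma_1^z\cdots\sigma_{j-1}^z\sigma_j^x,\qquad \gamma_{2j}=\sigma_1^z\cdots\sigma_{j-1}^z\sigma_j^y.$$

Then $H=-\frac i4\gamma^{\mathsf T}A\gamma$, where $A(\mathbf h)$ is real, antisymmetric and tridiagonal, with superdiagonal $(2h_1,2J,2h_2,\dots,2h_N)$.

The covariance matrix $\Gamma_{kl}=-\frac i2\langle[\gamma_k,\gamma_l]\rangle$ of the evolved state is $\Gamma=e^\Theta\Gamma_0e^{-\Theta}$. Here $\Gamma_0$ is its initial value, which is orthogonal. The matrix $\Theta$ is any real antisymmetric solution of $e^\Theta=e^{-tA}$, and we call it a *generator* of the state.

The operator

$$\hat n=e^{-iHt}\Big(\sum_jc_j^\dagger c_j\Big)e^{iHt}=\frac N2+\frac i4\gamma^{\mathsf T}\Gamma\gamma$$

counts excitations above $\Psi$. For another state $\Psi'$ of the form (1), it gives

$$1-F\le\langle\Psi'|\hat n|\Psi'\rangle=\tfrac18\|\Gamma-\Gamma'\|_2^2\le\tfrac12\|\Theta-\Theta'\|_2^2. \tag{9}$$

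The last step uses $\|e^\Theta-e^{\Theta'}\|_2\le\|\Theta-\Theta'\|_2$ for antisymmetric matrices.

**Lemma 4.** *Suppose $N_c$ states (1) are identified with accuracy $a$ from $M$ copies. Put $\rho^2=aN/[2M\ln(eM)]$. Any choice of their generators contains $L\ge\frac a4e^{-2N}N_c$ matrices at mutual distance at least $\rho$.*

*Proof.* Take a maximal $\rho$-separated subset of the generators, of size $L$, and put $k=N/\ln(eM)$. For each selected state, consider the $M$-copy subspace with at most $k$ excitations above it. Its dimension is

$$\sum_{i\le k}\binom{NM}{i}\le(eNM/k)^k\le e^{2N}.$$

Let $\Pi$ project on the span of these subspaces.

Every generator is within $\rho$ of a selected one. Equation (9) and Markov's inequality therefore give $\|(1-\Pi)\Psi_\alpha^{\otimes M}\|^2\le M\rho^2/(2k)=a/4$. For the measurement operators $E_\alpha$, the triangle inequality yields

$$\|\sqrt{E_\alpha}\,\Psi_\alpha^{\otimes M}\|^2\le2\operatorname{Tr}(E_\alpha\Pi)+a/2.$$

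Averaging over $\alpha$ gives $a\le2Le^{2N}/N_c+a/2$. ∎

We now choose generators whose size is independent of the fields and the time. The matrix $A$ has at most $N$ distinct nonzero eigenvalue pairs $\pm i\omega$. Reduce each $t\omega$ modulo $2\pi$ into $[-\pi,\pi]$ and interpolate by an odd polynomial. This gives a generator

$$\Theta=\sum_{k=0}^{N-1}\xi_kA(\mathbf h)^{2k+1},\qquad\xi_k\in\mathbb R,\qquad\|\Theta\|_2\le R:=\pi\sqrt{2N}. \tag{10}$$

**Lemma 5.** *If $L$ matrices of the form (10) have mutual distance at least $\rho$, where $0<\rho\le R$, then*

$$\ln L\le N\,[\,y+2\ln(4y)\,],\qquad y=\ln(700NR^2/\rho^2).$$

*Proof.* We use the polynomial rank method; see, for example, Ref. [19]. Put $s=R/\rho$ and $n=\lceil s\ln(2L)\rceil$. A rescaled Chebyshev polynomial $q$ of degree $n$ satisfies $q(0)=1$ and $|q|\le2e^{-n/s}\le1/L$ on $[\rho^2,4R^2]$.

The matrix with entries $q(\|\Theta_\alpha-\Theta_\beta\|_2^2)$ is thus strictly diagonally dominant. So the $L$ functions $q(\|\Theta(\boldsymbol\xi,\mathbf h)-\Theta_\beta\|_2^2)$ are linearly independent. Each is a polynomial of degree at most $2n$ in $\boldsymbol\xi$ and at most $4nN$ in $\mathbf h$. Counting monomials gives

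$$L\le\binom{2n+N}{N}\binom{4nN+N}{N}\le\big[e^2(1+2n/N)(1+4n)\big]^N.$$

Put $x=\ln(2L)/N$. We may assume $x\ge1$, so that $n\le2sxN$. Then $e^x\le700Ns^2x^2$, which means $x\le y+2\ln x$. Since $2\ln x\le3x/4$, we get $x\le4y$, and hence $x\le y+2\ln(4y)$. ∎

## IV. Analytical results

Table I summarizes the theorems proved below.

| Readout | Time and fields | Number of classes | Theorem |
|---|---|---|---|
| Joint, $M\le\frac12\log_2N$ | Unrestricted | $2^{(1+o(1))MN}$ | 1 |
| Joint, $M/\log N\to\infty$ | Unrestricted | $(NM)^{(1+o(1))N}$ | 1 |
| Joint, fixed $M$ | Independent of $N$ | At least $2^{(1-\eta)MN}$ | 2 |
| Random Pauli, $M=N^2$ | $t=2N/J$, bounded fields | $N^{(2+o(1))N}$ | 3 |
| Comparator, fixed tolerance | Unrestricted | $N^{(2+o(1))N}$ | 4 |

*Table I. Capacity of the quantum module, to be compared with the value $2^N$ proposed in Ref. [5]. Here $\eta$ is any small positive constant.*

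### A. Impact of the number of shots

**Theorem 1.** *Let $C=N\min\{M,\log_2(NM)\}$. As $N\to\infty$, for every sequence $M=M(N)\ge1$,*

$$(\tfrac12-o(1))\,C\le\log_2K(N,M)\le(1+o(1))\,C.$$

*If $M\le\frac12\log_2N$ or $M/\log N\to\infty$, then $\log_2K(N,M)=(1+o(1))\,C$.*

*Proof.* In Lemma 4, $R^2/\rho^2=4\pi^2M\ln(eM)/a$. Lemma 5 then gives

$$\ln K\le N\ln(NM)+O(N\ln\ln(NM)).$$

Together with Eq. (8), this proves the upper bound. For the lower bounds, apply Lemma 3 with $\delta=1-a$.

- **Few shots.** Let $4^M\le N$ and $m=\lfloor(N-1)/2\rfloor$. Equation (6) gives $\log_2K\ge2mM-\log_2\binom{m+4^M-1}{m}-O(1)$. If $4^M\le\sqrt N$, the binomial term is $O(\sqrt N\log N)$. Otherwise it is at most $2N$, while $M>\frac14\log_2N$. In both cases it is $o(MN)$.

- **Many shots.** Let $M/\log N\to\infty$. Fix $\ell$ and take $m=\lfloor(N+1)/\ell\rfloor-1$. Equation (7) applies for large $N$ and gives $\ln K\ge(1-1/\ell-o(1))N\ln(NM)$. Since $\ell$ is arbitrary, the claim follows.

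- **Intermediate window.** If $\frac12\log_2N<M=O(\log N)$, then $C\le(1+o(1))N\log_2N$. Using only $\lfloor\frac12\log_2N\rfloor$ shots gives the factor $\frac12$.

Every sequence has a subsequence in one of these regimes, which proves the general lower bound. ∎

Each additional shot initially adds one bit per qubit, the maximum allowed by Holevo's bound [20]. This growth slows once the capacity reaches order $N\log N$ bits, which is the information stored in the grouping. Further shots only resolve the amplitudes more finely.

### B. Impact of the evolution time

For a fixed number of shots, neither the time nor the fields need to grow with the system.

**Theorem 2.** *Fix $M\ge1$ and $\eta\in(0,1)$. There are $t$ and $W$, independent of $N$, such that for all large $N$ the chain with $|h_j|\le W$ distinguishes $\lfloor2^{(1-\eta)MN}\rfloor$ classes from $M$ copies. The error is exponentially small in $N$. With $\sigma^z$ measurements alone, the same holds for $\lfloor2^{(1-\eta)MN/2}\rfloor$ classes.*

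*Proof.* Use the pair ensemble on $2m+1$ sites, with a zero-field site at each end. At fixed $M$, the binomials in Eq. (6) grow polynomially in $m$. For some $m$ depending only on $M$ and $\eta$, we therefore have

$$\mathbb EF^M<2^{-(1-\eta/2)M(2m+2)},\qquad\mathbb EB^M<2^{-(1-\eta/2)M(m+1)}.$$

Approximate these finitely many states at a common time $t$, closely enough to keep both inequalities. Let $W$ be the largest field magnitude used.

Join $\lfloor(N-1)/(2m+2)\rfloor$ independent blocks at their zero-field ends, and set the remaining fields to zero. By Sec. II C, both $F$ and $B$ multiply over blocks. Lemma 3 gives errors $O(2^{-\eta MN/2})$ and $O(2^{-\eta MN/4})$, respectively. ∎

We next allow arbitrarily weak fields and use the Pauli readout of Ref. [5].

**Theorem 3.** *Fix $W,\tau>0$ and $0<\zeta\le\mu/2$. For $t=\tau N^\zeta/J$ and $M=\lceil N^\mu\rceil$,*

$$\ln K_{t,W}(N,M)=(\zeta+\mu/2+o(1))\,N\ln N.$$

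*Random single-qubit Pauli measurements attain this value.*

*Proof.* Apply Lemma 4 with the generators $\Theta=-tA(\mathbf h)$. They lie in an $N$-dimensional affine ball of radius $\sqrt{8N}\,tW$. Comparing volumes gives

$$L\le\big(1+2\sqrt{8N}\,tW/\rho\big)^N=N^{(\zeta+\mu/2+o(1))N}.$$

This is the upper bound. The matching construction is given in the Supplementary Information. ∎

The time $t=2N/J$ of Ref. [5] corresponds to $\zeta=1$. At that time, $N^2$ Pauli shots distinguish $N^{(2+o(1))N}$ classes, and no joint measurement improves the exponent.

### C. Impact of the number of qubits

The comparator of Ref. [5] minimizes the average of $|F-\delta_{y_1,y_2}|$ over image pairs with labels $y_1,y_2$. Let $K_\varepsilon(N)$ be the largest number of states (1), at a common time, whose pairwise fidelities are at most $\varepsilon$.

All terms of the loss can be at most $\varepsilon$ only if $N_c\le K_\varepsilon(N)$. Conversely, an encoder that sends each class to one such state meets this requirement. The class observables of Ref. [5] then have expectation 1 for the correct label and at most $\varepsilon$ for the others.

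**Theorem 4.** *For fixed $\varepsilon\in(0,1)$,*

$$\ln K_\varepsilon(N)=2N\ln N+O(N\ln\ln N).$$

*Hence the least number of qubits for $N_c$ classes is $(\frac12+o(1))\ln N_c/\ln\ln N_c$. For $0<\varepsilon<4^{1-N}$, one has exactly $K_\varepsilon(N)=2^{N-1}$.*

*Proof.* By Eq. (9), $F\le\varepsilon$ forces $\|\Theta-\Theta'\|_2^2\ge2(1-\varepsilon)$. Lemma 5 gives the upper bound. For the lower bound, combine Eq. (7) and Lemma 3 with $M=N$, $\delta=\varepsilon^N$, $\ell=\lceil\ln N\rceil$ and $m=\lfloor(N+1)/\ell\rfloor-1$. The selected states have $F<\varepsilon$, and

$$\ln K_\varepsilon\ge m(\ell-1)\ln\frac{mN}{20\ell}-O(N)=2N\ln N-O(N\ln\ln N).$$

Now let $D=2^{N-1}$ and $\varepsilon<D^{-2}$. Any $D+1$ admissible states would have a strictly diagonally dominant Gram matrix, which is impossible in the even sector.

To attain $D$, we show that every even string is programmable. Pair its consecutive 1s, so that the chain splits into intervals $10\cdots01$ (including $11$) and single 0s. In each interval, put potential $\Lambda$ on the two ends and zero inside, as in state-transfer schemes [13]. As $\Lambda\to\infty$, reflection symmetry makes the top two eigenvectors converge to $(e_{\rm first}\pm e_{\rm last})/\sqrt2$.

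Large, widely spaced potential offsets decouple the pieces, so the union of their eigenbases is a limiting eigenbasis. In Lemma 1, give phase $\pi$ to the antisymmetric end combinations and phase 0 to all other vectors. Let $S$ be the set of left ends. Then $U$ moves each particle to the right end of its interval, and $X_S$ supplies the 1 at the left end. ∎

In particular, $\lceil\log_2N_c\rceil+1$ qubits are necessary and sufficient for single-shot classification with arbitrarily small error.

The four benchmarks of Ref. [5] use $(N_c,N)=(6,3),(8,3),(10,4),(10,4)$, each one qubit short of this. The class-averaged state has purity at least $1/D$, so the mean fidelity between different classes is at least $(N_c/D-1)/(N_c-1)$. This is Welch's bound [21]. It equals $1/10$, $1/7$, $1/36$ and $1/36$, respectively, however the network is trained.

With one more qubit, explicit fields remove this floor at the short time $t=\pi/(2J)$. For $N\le5$, an even string has at most one interval longer than two sites. Assign the fields as follows:

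- A single 0 at site $k$ receives $k\Lambda$.
- An interval $11$ at sites $k,k+1$ receives $(k\Lambda,-k\Lambda)$.
- The long interval, if present, receives zero fields.

Bonds between different pieces average out as in Lemma 1. Each pair undergoes the resonant transition $|00\rangle\to|11\rangle$. On the long interval, $\prod_je^{-i\pi\sigma^x_j\sigma^x_{j+1}/2}$ flips only the two ends. The target string is therefore prepared with infidelity $O(J^2/\Lambda^2)$, and one $\sigma^z$ readout reveals the encoded label.

## V. The role of the interaction

Reference [5] assesses its quantum module by comparison with one trained classical network. The capacity permits a comparison with all non-interacting modules at once.

Allow the encoder to prepare any pure product state of $N$ qubits. Its $M$ copies lie in the product of $N$ symmetric subspaces, each of dimension $M+1$. For any measurement, accuracy $a$ therefore requires

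$$N_c\le(M+1)^N/a. \tag{11}$$

By Theorem 2, the Ising coupling raises the rate from at most $\log_2(M+1)$ to nearly $M$ bits per qubit, at a time independent of $N$. The gain appears at $M=2$ with joint measurements, and at $M=6$ with $\sigma^z$ measurements alone. For $M=\lceil\ln^2N\rceil$, Theorem 1 gives $(1+o(1))N\log_2N$ bits, whereas product states carry only $O(N\log\log N)$.

This separation concerns the information carried by identical copies of a pure state. It is not a computational speedup, since the free-fermion dynamics (1) can be simulated classically in polynomial time [22].

## VI. Conclusion

We have determined how many classes the Ising module of a hybrid classifier can support. The condition $2^N\ge N_c$ is not sufficient for orthogonal class states, and it is far from necessary for accurate classification. With few shots, $N$ static fields attain the Holevo limit to leading order. With many shots, the capacity is $(NM)^{(1+o(1))N}$, and no choice of time, fields or measurement exceeds it.

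Several questions remain open. Theorem 1 leaves a factor of two when $\frac12\log_2N<M=O(\log N)$. We have not estimated the times, field strengths and precision required by Lemmas 1 and 2. These lemmas underlie Theorems 1, 2 and 4, and because they rely on tunnelling we expect the requirements to be severe. We have also not shown that the random codes can be decoded efficiently. Finally, our theorems establish that suitable fields exist. Whether gradient training of a small network finds them, and how much capacity survives noise, are natural next problems.

## References

[1] J. Biamonte *et al.*, Nature **549**, 195 (2017).

[2] J. Preskill, Quantum **2**, 79 (2018).

[3] S. Lloyd, M. Schuld, A. Ijaz, J. Izaac, and N. Killoran, arXiv:2001.03622.

[4] T. Hur, I. F. Araujo, and D. K. Park, Phys. Rev. A **110**, 022411 (2024).

[5] R. Zhou, S. Sarkar, S. Bose, and A. Bayat, *Enhanced image classification via hybridizing quantum dynamics with classical neural networks*, arXiv:2507.13587.

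[6] E. Recio-Armengol, J. Eisert, and J. J. Meyer, *Single-shot quantum machine learning*, arXiv:2406.13812.

[7] L. An, Y.-H. Tao, P.-F. Ma, S.-H. Wu, and S.-M. Fei, *Neural quantum embedding for multiclass classification*, arXiv:2611.40945.

[8] A. Pérez-Salinas, A. Cervera-Lierta, E. Gil-Fuster, and J. I. Latorre, Quantum **4**, 226 (2020).

[9] S. M. Pillay, I. Sinayskiy, E. Jembere, and F. Petruccione, arXiv:2302.02994.

[10] H. Buhrman, R. Cleve, J. Watrous, and R. de Wolf, Phys. Rev. Lett. **87**, 167902 (2001).

[11] F. Hu *et al.*, *Tackling sampling noise in physical systems for machine learning applications*, arXiv:2307.16083.

[12] S. Lorenzo, T. J. G. Apollaro, A. Sindona, and F. Plastina, arXiv:1301.1774.

[13] M. Kempton, G. Lippner, and S.-T. Yau, Quantum Inf. Process. **16**, 210 (2017).

[14] A. Kay, *Tailoring spin chain dynamics for fractional revivals*, arXiv:1609.01397.

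[15] P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[16] K. P. Hadeler, Linear Algebra Appl. **1**, 83 (1968).

[17] P. Hausladen, R. Jozsa, B. Schumacher, M. Westmoreland, and W. K. Wootters, Phys. Rev. A **54**, 1869 (1996).

[18] A. Nayak, in *Proc. 40th IEEE FOCS* (1999), p. 369.

[19] N. Alon, Combin. Probab. Comput. **18**, 3 (2009).

[20] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[21] L. R. Welch, IEEE Trans. Inf. Theory **20**, 397 (1974).

[22] B. M. Terhal and D. P. DiVincenzo, Phys. Rev. A **65**, 032325 (2002).

[23] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

## Supplementary Information

### Proof of the lower bound in Theorem 3

Fix $r\ge2$. Consider a block of $r+2$ sites with zero end fields and interior fields $\mathbf g\in(0,\infty)^r$. Constants below may depend on $r$, $J$ and $W$.

The first and last Majorana operators decouple. The rest of $A$ has superdiagonal $(2J,2g_1,2J,\dots,2g_r,2J)$. Its frequencies $0<\omega_0<\dots<\omega_r$ are therefore simple and analytic in $\mathbf g$, and their product is $(2J)^{r+1}$.

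In the spectral decomposition of $e^{-tA}$, replace each $t\omega_k$ by a free angle $\theta_k$. The $r-1$ interior correlators $f_j=\langle\sigma_j^-\sigma_{j+1}^-\rangle$ are linear in $\Gamma$. They define an analytic map $\mathbf f(\mathbf g,\boldsymbol\theta)$ from $2r+1$ to $2r-2$ real dimensions.

**Step 1: The correlators vary independently.** Put $g_j=u_j/\eta$, with $0<u_1<\dots<u_r$, and set $\theta_0=0$. The nonzero eigenvalues of $\eta A$ are simple at $\eta=0$, so they and their projectors are analytic there. First-order perturbation theory gives $\eta\omega_j=2u_j+O(\eta^2)$ and

$$f_j=\frac{\eta J}{2}\,\frac{1-e^{i(\theta_j+\theta_{j+1})}}{u_j+u_{j+1}}+O(\eta^2),$$

with analytic remainders.

The sums $u_j+u_{j+1}$ and $\theta_j+\theta_{j+1}$ can be varied independently. The map $(s,\phi)\mapsto(1-e^{i\phi})/s$ has real rank two whenever $\cos\phi\ne1$. Hence $\mathbf f$ has full rank at some point, and so does $\mathbf g\mapsto(\omega_1,\dots,\omega_r)$.

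By analyticity, both maps have full rank on dense open sets. We can therefore choose a small cube $\mathcal Q\subset(0,W)^r$ and a small box $\mathcal V$ of angles with two properties:

- The map $\mathbf g\mapsto(\omega_1,\dots,\omega_r)$ is a bi-Lipschitz coordinate change on $\mathcal Q$.
- In $\mathcal Q\times\mathcal V$, the preimage under $\mathbf f$ of any ball of small radius $\delta$ is covered by $O(\delta^{-3})$ balls of radius $\delta$. This follows from the submersion theorem, since the fibres have dimension three.

**Step 2: The dynamics visits this region.** Draw $\mathbf g$ uniformly from $\mathcal Q$. The frequency $\omega_0=(2J)^{r+1}/(\omega_1\cdots\omega_r)$ is not an affine function of the others. Thus $\mathbf n\cdot\boldsymbol\omega(\mathbf g)$ is a nonconstant analytic function for every nonzero integer vector $\mathbf n$.

Its gradient is nonzero almost everywhere, so its distribution has a density. The Riemann–Lebesgue lemma gives $\mathbb Ee^{it\mathbf n\cdot\boldsymbol\omega}\to0$. By Weyl's criterion, $t\boldsymbol\omega$ becomes uniform modulo $2\pi$. For all large $t$, it therefore lies in $\mathcal V$ with probability at least some $c>0$.

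**Step 3: Counting separated outputs.** Suppose $(\mathbf g,t\boldsymbol\omega)$ lies in a given ball of radius $\delta$. Then each of $\omega_1,\dots,\omega_r$ lies in an interval of length $O(\delta)$. It also lies within $O(\delta/t)$ of a lattice of spacing $2\pi/t$. This event has probability $O((\delta^2+\delta/t)^r)$.

Take a maximal $\delta$-separated set of attained values of $\mathbf f$. The $\delta$-balls around them cover all attained values. By Steps 1 and 2, the set has at least

$$c'\,\delta^3\,(\delta^2+\delta/t)^{-r}$$

elements, for some $c'>0$. Choose $\delta=(\ln N)/\sqrt M$. Since $0<\zeta\le\mu/2$, this number is $N^{r(\zeta+\mu/2)-3\mu/2-o(1)}$.

**Step 4: Readout.** Join $\lfloor(N-1)/(r+1)\rfloor$ blocks as in Sec. II C, with any remaining fields set to zero. Each choice of one separated value per block defines a class.

In each shot, measure every qubit in a random Pauli basis [23]. For a two-qubit Pauli correlator, record nine times the product of the outcomes when both bases match, and zero otherwise. This estimator is unbiased and bounded by 9.

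By Hoeffding's inequality, all $O(N)$ nearest-neighbour correlators are estimated within $\delta/(3\sqrt r)$, except with probability $O(N)e^{-c''\ln^2N}\to0$. Each $f_j$ is a combination of four such correlators with coefficients of modulus $1/4$. Every block vector $\mathbf f$ is then known to better than $\delta/2$, which identifies the class. Therefore

$$\liminf_{N\to\infty}\frac{\ln K_{t,W}(N,M)}{N\ln N}\ge\frac{r(\zeta+\mu/2)-3\mu/2}{r+1}.$$

Letting $r\to\infty$ completes the proof. ∎
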